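# Point-Split Actions Invariant to All Orders under Generalized Gauge Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a point-split action for the Abelian $\lambda\varphi^4$ model that is invariant under generalized gauge transformations to all orders in the gauge coupling and does not contain the gauge parameter. The construction applies to every neutral polynomial matter vertex without derivatives. It uses semi-infinite line integrals, and we prove that for these transformations they cannot be replaced by integrable kernels. We then remove them by averaging the splitting with a sharp weight. For that scheme we give closed formulas for the transformations and for an invariant action, valid for any compact gauge group and with or without spontaneous symmetry breaking. The $(\bar\psi\psi)^2$, Avdeev–Chizhov, sextic and Higgs models serve as examples.

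## 1 Introduction

Quantum fields are distributions, and multiplying them at a single point is the origin of ultraviolet divergences. Dirac's remedy was to displace the factors by a small vector $a$ [1]. Osland and Wu later used it for calculations in the electroweak theory [2].

In a gauge theory the transformation law is itself a product of fields, so it must be split too. Gastmans, Newton and Wu introduced such *generalized gauge transformations* (ggt's) for QED [3]. They showed that the ggt's exist to all orders in the coupling $e$, and gave an invariant action through order $e^4$. For pure Yang–Mills theory, ggt's were obtained by averaging the splitting with a weight function [4,5], the higher orders being constructed inductively. Olivié described a $U(1)$ version whose sharp weight avoids infinite line integrals, and reported an invariant QED action from an unpublished thesis [6].

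Moura-Melo and Helayël-Neto extended the method of [3] to $\lambda\varphi^4$-type vertices [7]. Their action is constructed through order $e^2$, and its second-order term contains the gauge parameter $\Lambda$, even in denominators. It is therefore not a single functional invariant under all transformations. They left open whether $\Lambda$ can be eliminated, and how to treat higher vertices, the broken Higgs phase and non-Abelian groups.

We settle these questions at the level of the action. The all-orders actions below, for self-interacting matter and for non-Abelian groups, are to our knowledge new, as is the obstruction that separates the two schemes.

Several of the tools are old. Dressing charged fields with line integrals goes back to Dirac and Mandelstam [8]. Barnich and Henneaux showed that gauge-invariant deformations are unobstructed when arbitrary non-locality is allowed [9]; here the splitting and the local limit must also be preserved. Our obstruction uses the mechanism of the soft-photon and Coleman–Mandula theorems [10]. Cutting off the spectrum of a covariant operator is familiar from finite-mode regularization [11]. A different scheme with deformed gauge transformations is the non-local regularization of [12].

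Section 2 constructs the Abelian action, and Section 3 shows that its infinite line integrals are necessary. Section 4 treats the sharp weight for any compact group. Section 5 contains applications, and we end with Concluding Remarks.

## 2 The Lagrangian and its splitting to all orders

We work in $d\ge2$ dimensions with $a^2\ne0$, and put $g=ie$, $D_\mu=\partial_\mu+gA_\mu$. The Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\overline{D_\mu\varphi}\,D^\mu\varphi-\tfrac{m^2}{2}\bar\varphi\varphi-\tfrac\lambda4(\bar\varphi\varphi)^2 . \tag{1}
$$

Write $f(n)=f(x+na)$ and $(m,n)=\int_{x+ma}^{x+na}A_\mu d\xi^\mu$. Let $Tf(x)=f(x+2a)$, and let ${}^t$ denote transposition with respect to $\int d^dx$, so that $T^t=T^{-1}$. The ggt's of [3,7] are

$$
\delta_\Lambda A_\mu=-\partial_\mu\Lambda,\qquad \delta_\Lambda\varphi=\Omega_\Lambda\varphi,\qquad \delta_\Lambda\bar\varphi=-\Omega_\Lambda^t\bar\varphi, \tag{2}
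$$

$$
\Omega_\Lambda=\sum_{n\ge1}g^n\omega_n[\Lambda]\,T^n,\qquad \omega_1=\Lambda(1),\qquad \omega_2=\tfrac12[\Lambda(1)+\Lambda(3)]\,(1,3).
$$

The two matter transformations are not complex conjugates, so $\varphi$ and $\bar\varphi$ are independent fields.

The higher $\omega_n$ are not unique. We allow any choice linear in $\Lambda(1),\Lambda(3),\dots,\Lambda(2n-1)$, whose coefficients are homogeneous polynomials of degree $n-1$ in $(1,3),\dots,(2n-3,2n-1)$, and for which the transformations commute:

$$
\delta_\Lambda\Omega_{\Lambda'}-\delta_{\Lambda'}\Omega_\Lambda=[\Omega_\Lambda,\Omega_{\Lambda'}]. \tag{3}
$$

An explicit choice is given below.

All fields are smooth, and $A$ and $\Lambda$ have compact support. The supports of $\varphi$ and $\bar\varphi$ lie in $C-\mathbb R_+a$ and $C+\mathbb R_+a$ respectively, for some compact set $C$. These classes contain all test functions and are preserved by (2). On them every series in $T$, or in $T^{-1}$ for $\bar\varphi$, is a locally finite sum.

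**i) The dressing operator.** Fix a number $\kappa$ and define

$$
\theta(x)=-\kappa\,(-\infty,0)-(1-\kappa)\,(+\infty,0),\qquad B_\mu=A_\mu+\partial_\mu\theta .
$$

Then $\delta_\Lambda\theta=\Lambda$, $\delta_\Lambda B_\mu=0$ and $(m,n)=\theta(m)-\theta(n)$. Define $U=\sum_{n\ge0}g^nu_nT^n$ by $u_0=1$ and

$$
n\,u_n(x)=\sum_{k=1}^n\omega_k[\theta](x)\,u_{n-k}(x+2ka). \tag{4}
$$

Each $u_n$ is a homogeneous polynomial of degree $n$ in $\theta(1),\theta(3),\dots,\theta(2n-1)$. We claim that

$$
\delta_\Lambda U=\Omega_\Lambda U . \tag{5}
$$

To prove this, let $\mathcal N$ be the operator that counts the degree in $\theta$. Then (4) reads $\mathcal NU=\Omega_\theta U$, and $\delta_\Lambda\mathcal N=(\mathcal N+1)\delta_\Lambda$.

At each order, (3) is a polynomial identity in finitely many values of $\theta,\Lambda,\Lambda'$, which can be chosen independently. We may therefore put $\Lambda'=\theta$ in it after taking the variations. This gives

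$$
\delta_\Lambda(\Omega_\theta)=(\mathcal N+1)\Omega_\Lambda+[\Omega_\Lambda,\Omega_\theta].
$$

Consequently

$$
\begin{aligned}
(\mathcal N+1)\,\delta_\Lambda U&=\big((\mathcal N+1)\Omega_\Lambda\big)U+[\Omega_\Lambda,\Omega_\theta]U+\Omega_\theta\,\delta_\Lambda U,\\
(\mathcal N+1)(\Omega_\Lambda U)&=\big((\mathcal N+1)\Omega_\Lambda\big)U+\Omega_\Lambda\Omega_\theta U .
\end{aligned}
$$

The difference $E=\delta_\Lambda U-\Omega_\Lambda U$ thus obeys $(\mathcal N+1)E=\Omega_\theta E$. Since $\Omega_\theta=O(g)$ and $\mathcal N+1$ is invertible on polynomials, $E$ vanishes order by order. This proves (5).

For an explicit example take $u_1=\theta(1)$ and

$$
u_n=\frac{\theta(1)^n}{n!}-\frac{\theta(1)^{n-2}\,(1,3)^2}{4\,(n-2)!}\quad(n\ge2), \tag{6}
$$

and define $\Omega_\Lambda=(\delta_\Lambda U)U^{-1}$. Condition (3) then holds identically, and expansion gives the stated $\omega_1$ and $\omega_2$. Under a constant shift $\theta\to\theta+c$ one has $U\to Ue^{gcT}$. Hence $\Omega_\Lambda$ depends only on differences of $\theta$, that is, on finite line integrals, as required.

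**ii) The Lagrangian.** By (5), the fields $\chi=U^{-1}\varphi$ and $\bar\chi=U^t\bar\varphi$ are invariant. With

$$w(i,j)=\tfrac12\theta(i)\theta(j)-\tfrac14\big[\theta(i)^2-\theta(j)^2\big],$$

they begin as

$$
\begin{aligned}
\chi&=\varphi-g\,\theta(1)\varphi(2)+g^2w(1,3)\varphi(4)+\dots,\\
\bar\chi&=\bar\varphi+g\,\theta(-1)\bar\varphi(-2)+g^2w(-1,-3)\bar\varphi(-4)+\dots
\end{aligned} \tag{7}
$$

Define $K_\mu=U\big(\partial_\mu+gB_\mu(1)T\big)U^{-1}$ and $\bar K_\mu=-K_\mu^t$. The split Lagrangian is

$$
\boxed{\ \mathcal L_{PS}=-\tfrac14F_{\mu\nu}F^{\mu\nu}+(\bar K_\mu\bar\varphi)(K^\mu\varphi)-\tfrac{m^2}2\bar\varphi\varphi-\tfrac\lambda4\,\bar\chi(-1)\chi(1)\bar\chi(-2)\chi(2)\ } \tag{8}
$$

It does not contain $\Lambda$. We now check that it has the required properties.

*Invariance.* The density has compact support. A product $\bar\varphi(-2m)\varphi(2n)$ vanishes for large $m+n$, so on each configuration the action is a polynomial in $e$. Moving $U$ by transposition, the two bilinear terms become

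$$
\int d^dx\,\Big\{[\partial_\mu\bar\chi-gB_\mu(-1)\bar\chi(-2)][\partial^\mu\chi+gB^\mu(1)\chi(2)]-\tfrac{m^2}2\bar\chi\chi\Big\}.
$$

Also $F[A]=F[B]$. The action is thus a functional of the invariants $B,\chi,\bar\chi$, and it is exactly invariant for every $e$.

*Splitting.* In the quartic term, the two factors $\varphi$ sit at a positive odd and a positive even multiple of $a$. The two factors $\bar\varphi$ sit at a negative odd and a negative even multiple. No two coincide at any order.

For the kinetic term, write

$$
K_\mu=\partial_\mu-(\partial_\mu U)U^{-1}+gUB_\mu(1)TU^{-1}=\partial_\mu+\sum_{n\ge1}g^nk_{n\mu}T^n .
$$

Each monomial of $k_{n\mu}$ contains exactly one factor $A_\mu$ or $\partial_\mu\theta$, located at one of the points $1,3,\dots,2n-1$. Its other factors are line integrals. The transposed terms lie on the negative side of $x$. Hence no two of $\varphi,\bar\varphi,A,\partial\theta$ meet in any interaction term. As in [3,7], line integrals may overlap one another and these points.

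*Local limit.* Let $a\to0$ in a fixed direction. Then $\theta$ is unchanged and $\omega_n\to0$ for $n\ge2$, so (4) gives $u_n\to\theta^n/n!$. At each order, $\chi\to e^{-g\theta}\varphi$, $\bar\chi\to e^{g\theta}\bar\varphi$ and $K_\mu\to D_\mu$. Thus (8) tends to (1).

*Completeness.* Suppose that $A$ and $A'$ have the same $B$, and put $\Lambda=\theta-\theta'$. Its gradient has compact support, so it is constant outside a large ball. The constant is zero, because $\theta$ and $\theta'$ vanish on the lines parallel to $a$ that miss the supports of $A$ and $A'$. The flow of $\delta_\Lambda$ carries $A'$ to $A$ at fixed $\chi,\bar\chi$. Hence every invariant functional depends only on $B,\chi,\bar\chi$.

**Result 1.** *For every choice of higher orders in (2) allowed above, (8) is a $\Lambda$-independent point-split Lagrangian. Its action is invariant to all orders in $e$ and reduces order by order to that of (1). The invariant actions are precisely the functionals of $B,\chi,\bar\chi$.*

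**iii) The first two orders.** Put $\langle ijkl\rangle=\bar\varphi(-i)\varphi(j)\bar\varphi(-k)\varphi(l)$. By (7), the quartic product in (8) is $\langle1122\rangle+gV_1+g^2V_2+\dots$, where

$$
V_1=\theta(-2)\langle3122\rangle-\theta(2)\langle1322\rangle+\theta(-3)\langle1142\rangle-\theta(3)\langle1124\rangle,
$$

$$
\begin{aligned}
V_2={}&w(-2,-4)\langle5122\rangle+w(2,4)\langle1522\rangle+w(-3,-5)\langle1162\rangle+w(3,5)\langle1126\rangle\\
&-\theta(-2)\theta(2)\langle3322\rangle+\theta(-2)\theta(-3)\langle3142\rangle-\theta(-2)\theta(3)\langle3124\rangle\\
&-\theta(2)\theta(-3)\langle1342\rangle+\theta(2)\theta(3)\langle1324\rangle-\theta(-3)\theta(3)\langle1144\rangle .
\end{aligned}
$$

For $\kappa=1$, $gV_1$ is the first-order counterterm of [7], up to an overall sign that is fixed here by invariance. The term $g^2V_2$ replaces the $\Lambda$-dependent counterterm of that paper.

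For the kinetic operator, use $(\partial_\mu U)U^{-1}=\Omega_{\partial_\mu\theta}$ and $B_\mu(3)-B_\mu(1)=-\int_{x+a}^{x+3a}F_{\mu\nu}d\xi^\nu$. One finds $k_{1\mu}=A_\mu(1)$ and

$$
k_{2\mu}=\tfrac12\Big\{[A_\mu(1)+A_\mu(3)](1,3)-[\theta(1)+\theta(3)]\int_{x+a}^{x+3a}F_{\mu\nu}d\xi^\nu\Big\}. \tag{9}
$$

For $\kappa=\frac12$ this is the second-order QED vertex of [3], as quoted in [7].

## 3 Why the infinite line integrals are needed

Call a functional *short-range* if it is a finite sum of terms

$$
\int d^dx\int d\sigma(y_1,\dots,y_n)\prod_i\partial^{\alpha_i}\Phi_i(x+y_i),
$$

where the $\Phi_i$ are fields and $\sigma$ is a finite complex measure. This includes all finite splittings, all finite line integrals and all absolutely integrable kernels. In momentum space such vertices are continuous. As above, we consider actions whose order-$g^n$ term contains $n$ gauge fields.

Take compactly supported fields and the parameter $\Lambda(x/R)$, where $\Lambda=1$ near the origin. Let $R\to\infty$. In a short-range term, the variation of $A$ contributes $O(1/R)$. The variation of the matter fields tends, by dominated convergence, to its value at $\Lambda=1$. Short-range terms must therefore respect the rigid transformation $\Lambda=1$.

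**i) Matter vertices.** Consider a vertex with $n\ge3$ matter legs, no gauge field, and (graded) symmetrized kernel $V(p_1,\dots,p_n)$. Suppose that this vertex and its order-$g$ correction are short-range. Invariance under (2) at order $g$ then requires

$$
\Big(\sum_iq_i(p_i)\Big)V(p_1,\dots,p_n)=0\qquad\text{on }\ \sum_ip_i=0 .
$$

Here $q_i(p)=e^{2ip\cdot a}$ for a leg $\varphi$, and $q_i(p)=-e^{-2ip\cdot a}$ for a leg $\bar\varphi$.

The bracket is analytic. If it vanished identically, differentiation along $dp_1=-dp_2$ would give $\nabla q_1(p_1)=\nabla q_2(p_2)$. This is false, because $p_1$ and $p_2$ are independent when $n\ge3$. The zero set of the bracket therefore has empty interior, and continuity forces $V=0$.

**ii) The minimal coupling.** Here we allow any first-order splitting along $a$,

$$
\Omega^{(1)}_\Lambda\varphi=\int d\sigma(\alpha,\beta)\,\Lambda(x+\alpha a)\,\varphi(x+\beta a), \tag{10}
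$$

with $\sigma$ a finite measure of total mass one. We take $\Omega=g\Omega^{(1)}+g^2\Omega^{(2)}+\dots$ in (2), with $\Omega^{(2)}$ linear in $A$ and short-range. The function $q(\omega)=\int d\sigma\,e^{i\omega\beta}$ is continuous, and $q(0)=1$.

Let the bilinear part of the action be $\int\bar\varphi\,\mathcal K\varphi$, where

$$\mathcal K=-\Box-\tfrac{m^2}2+g\mathcal K_1+g^2\mathcal K_2+\dots$$

and $\mathcal K_1,\mathcal K_2$ are short-range. Invariance means $\delta_\Lambda\mathcal K=[\Omega_\Lambda,\mathcal K]$. Denote the vertex of $\mathcal K_1$ by $\Gamma^\mu(p',p)$. At order $g$,

$$
-ik_\mu\Gamma^\mu(p+k,p)=\big[p^2-(p+k)^2\big]\int d\sigma\,e^{i(\alpha k+\beta p)\cdot a}.
$$

Letting $k\to0$ gives $\Gamma^\mu(p,p)=-2ip^\mu q(p\cdot a)$.

At order $g^2$, the rigid transformation gives

$$[\Omega^{(1)}_{\Lambda=1},\mathcal K_1]+[\Omega^{(2)}_{\Lambda=1},-\Box]=0 .$$

The second commutator vanishes between momenta of equal square. Hence

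$$
\big[q(p'\cdot a)-q(p\cdot a)\big]\,\Gamma^\mu(p',p)=0\qquad\text{if }p'^2=p^2 .
$$

Suppose that $q(\omega)\neq0$, and choose $p$ not parallel to $a$ with $p\cdot a=\omega$. Then $\Gamma(p',p)\ne0$ for $p'$ near $p$. On the surface $p'^2=p^2$, the corresponding values $p'\cdot a$ fill a neighbourhood of $\omega$. So $q$ is constant near $\omega$.

The set $\{q=1\}$ is therefore open, closed and non-empty, and $q\equiv1$. In other words, at first order a rigid transformation cannot displace $\varphi$ at all. For (2), however, $q=e^{2i\omega}$.

**Result 2.** *Under (2), no non-zero short-range matter vertex with three or more legs has a short-range invariant completion, already at order $e$. Under any splitting (10) with $q\not\equiv1$ and a short-range second-order term, the scalar minimal coupling has no short-range invariant completion at order $e^2$.*

The infinite line integrals in $V_1$ and in (9) thus cannot be removed. An averaged splitting might escape the argument if $q$ is locally constant but has jumps, which requires a weight that is not absolutely integrable. The weight in [6] is of this kind, and we turn to it next.

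## 4 The sharp weight and arbitrary gauge groups

Let the gauge group be compact, with Hermitian generators, and let $\varphi$ collect all matter fields, of any spin and statistics. Write $\Phi=(A,\varphi)$. Let $S[\Phi]$ be any local polynomial action invariant under the ordinary transformations

$$
\delta^0_\Lambda A_\mu=-D_\mu\Lambda,\qquad \delta^0_\Lambda\varphi=g\Lambda\varphi .
$$

We expand it about a constant stationary point $A=0$, $\varphi=v$, where the Lagrangian is normalized to zero. The value $v=0$ is allowed. Denote the quadratic part by $S_2$.

The sharp weight defines

$$
Pf(x)=\int d\alpha\,\frac{\sin\alpha}{\pi\alpha}\,f(x+\alpha a),
$$

the projector onto the *low* modes $|k\cdot a|<1$. We seek ggt's beginning with $\delta\varphi=gP[(P\Lambda)(P\varphi)]$, the first-order form used in [6].

To exclude infinite line integrals from the outset, we make the fields periodic under $x\to x+La$. Then $k\cdot a\in(2\pi/L)\mathbb Z$, zero included. The period $L$ is arbitrary, except that the distance $\Delta$ from this lattice to $\pm1$ must be positive; note that $\Delta\le1$. The fields are smooth, and $A$, $\Lambda$, $\varphi-v$ have compact support. For the moment, all of them are low.

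**i) Lifting the low modes.** Write $A_a=a\cdot A$, $\partial_a=a\cdot\partial$ and $D_a=a\cdot D$. On each circle, $H=-iD_a=-i\partial_a+eA_a$ is self-adjoint. Define

$$
P_A=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{z-H},\qquad W_A=\frac1{2\pi}\oint_{|z|=1}\frac{dz}{z\,(z-H)} . \tag{11}
$$

The operator $P_A$ is the spectral projector of $H$ on $(-1,1)$. The operator $W_A$ vanishes on the range of $P_A$ and inverts $D_a$ on the range of $1-P_A$. Both act in the representation of the field to which they are applied.

Assume that, in all representations that occur, the adjoint included,

$$
s=|e|\sup\|A_a\|<\Delta^2/2 . \tag{12}
$$

The resolvent series then converges on the contour and gives $\|P_A-P\|\le s/[\Delta(\Delta-s)]<1$. Hence $J=(1+P-P_A)^{-1}$ exists. It preserves smoothness, since $P_A-P$ has finite rank on each circle, has smooth range, and depends smoothly on the transverse coordinates.

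We need one fact about $J$. If $PX_0=X_0$ and $P_AY=0$, the equations

$$
PX=X_0,\qquad(1-P_A)X=Y \tag{13}
$$

have the unique solution $X=J(X_0+Y)$. Adding the two equations shows that there can be no other solution. Conversely, for this $X$ the vector $PX-X_0=Y-(1-P_A)X$ is fixed by $P$ and annihilated by $P_A$. It vanishes because $\|P_A-P\|<1$.

Now define the lifted fields $\hat\Phi=(\hat A,\hat\varphi)$ by

$$
\boxed{\ \hat\varphi=J\varphi,\qquad \hat A_\mu=J\big(A_\mu+W_A\,\partial_\mu A_a\big)\ } \tag{14}
$$

Since $\partial_aA_a=D_aA_a$, we have $W_A\partial_aA_a=(1-P_A)A_a$, and so $\hat A_a=A_a$. Also $a^\nu\hat F_{\nu\mu}=D_a\hat A_\mu-\partial_\mu A_a$. By (13), $\hat\Phi$ is therefore the unique solution of

$$
P\hat\Phi=\Phi,\qquad(1-P)\hat A_a=0, \tag{15}
$$

$$
(1-P_{\hat A})\,\hat\varphi=0,\qquad(1-P_{\hat A})\,a^\nu\hat F_{\nu\mu}=0 . \tag{16}
$$

The linearization of this system is also uniquely solvable. Indeed, (15) fixes the variation of $\hat A_a$, and the remaining equations are again of the form (13).

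**ii) The transformations.** Conditions (16) are covariant under every ordinary gauge transformation, because $\delta^0_\Lambda P_A=[g\Lambda,P_A]$.

The second condition in (15) is preserved by a parameter $\hat\Lambda$ exactly when $(1-P)D_a\hat\Lambda=0$. For given $P\hat\Lambda=\Lambda$, this equation has the unique solution

$$
\hat\Lambda=\big(1+g\,\partial_a^{-1}(1-P)\,\mathrm{ad}\,A_a\big)^{-1}\Lambda . \tag{17}
$$

The inverse exists because $\|\partial_a^{-1}(1-P)\|\le1$ and $s<1$. We define the ggt's by

$$
\boxed{\ \delta_\Lambda\Phi=P\,\delta^0_{\hat\Lambda}\hat\Phi\ } \tag{18}
$$

To first order they have the required form:

$$
\delta_\Lambda\varphi=gP(\Lambda\varphi)+O(g^2),\qquad\delta_\Lambda A_\mu=-\partial_\mu\Lambda+gP[\Lambda,A_\mu]+O(g^2).
$$

We do not claim that their higher orders coincide with the choices made in [4–6].

The variation $\delta^0_{\hat\Lambda}\hat\Phi$ solves the linearization of (15) and (16), with $\delta\Phi$ given by (18). By uniqueness,

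$$
\delta_\Lambda\hat\Phi=\delta^0_{\hat\Lambda}\hat\Phi . \tag{19}
$$

Applying (19) twice gives $[\delta_1,\delta_2]\hat\Phi=\delta^0_M\hat\Phi$, where

$$
M=\delta_1\hat\Lambda_2-\delta_2\hat\Lambda_1+g[\hat\Lambda_2,\hat\Lambda_1].
$$

The commutator preserves $(1-P)\hat A_a=0$, so $M$ is the lift (17) of $PM$. Since $P\hat\Lambda_i=\Lambda_i$ does not depend on the fields,

$$
[\delta_{\Lambda_1},\delta_{\Lambda_2}]=\delta_{\Lambda_{12}},\qquad\Lambda_{12}=gP[\hat\Lambda_2,\hat\Lambda_1]. \tag{20}
$$

The algebra closes without use of the field equations. For an Abelian group the transformations commute.

**iii) The action.** By (19), $S[\hat\Phi]$ is invariant. For general fields, apply (18) to $P\Phi$ with parameter $P\Lambda$, and let the high modes transform linearly:

$$\delta(1-P)A=-\partial(1-P)\Lambda,\qquad \delta(1-P)\varphi=g\big((1-P)\Lambda\big)v .$$

These linear transformations commute with all the others. They leave $S_2$ invariant, as is seen from the lowest order of $\delta^0S=0$. Hence

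$$
\boxed{\ S_{PS}[\Phi]=S\big[\widehat{P\Phi}\big]+S_2\big[(1-P)\Phi\big]\ } \tag{21}
$$

is invariant. Its interactions involve only $P\Phi$, so every leg is averaged over its own displacement. The lift commutes with complex conjugation, so (21) is real if $S$ is.

It remains to examine the vertices. The term of order $e^n$ in (11) contains $n$ factors $A_a(k_j)$, multiplied by

$$
\oint_{|z|=1}\frac{dz}{z^{\,r}\prod_{j=0}^n(z-\omega_j)},\qquad r=0\text{ or }1, \tag{22}
$$

where the $\omega_j$ are partial sums of the numbers $k_i\cdot a$. The integral does not depend on $L$, and it is analytic unless some $\omega_j=\pm1$. In (17), denominators occur only for $|k\cdot a|>1$. So, away from the edge of the cutoff, no vertex has a pole at $k\cdot a=0$.

If all the $\omega_j$ lie inside the contour and $n+r\ge1$, then (22) vanishes, as one sees by sending the contour to infinity. This has two consequences. First, for low fields $\hat\Phi-\Phi$ has no term linear in the fluctuations, even when $v\neq0$, so the quadratic part of (21) is $S_2$. Second, every vertex equals the ordinary one as soon as $\sum_i|k_i\cdot a|<1$. This is the local limit.

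**Result 3.** *For every compact gauge group and every action $S$ as above, the ggt's (18) close off shell and leave the $\Lambda$-independent action (21) exactly invariant. Their expansions converge under (12) and involve no infinite line integrals. The free action is unchanged, and each vertex reduces to the ordinary one as $a\to0$ at fixed momenta.*

The vertices are the same functions for every $L$. They therefore also define the perturbative expansion in uncompactified space, at momenta away from the cutoff edges. Convergence is asserted only for finite $L$.

## 5 Applications to self-interacting models

**i) The $(\bar\psi\psi)^2$ model.** The operator $U$ is commuting and carries no spinor indices, so Section 2 applies to fermions. With $\chi=U^{-1}\psi$ and $\bar\chi=U^t\bar\psi$,

$$
\mathcal L_{PS}=-\tfrac14F^2+\bar\psi(i\gamma^\mu K_\mu-m)\psi-G\,[\bar\chi(-1)\chi(1)][\bar\chi(-2)\chi(2)].
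$$

At $G=0$ this is an all-orders split QED action for the transformations (2).

**ii) The Avdeev–Chizhov model.** For the complex self-dual tensor model considered in [7], dressing each component preserves self-duality. The result is

$$
\mathcal L_{PS}=-\tfrac14F^2+(K_\mu\varphi^{\mu\nu})(\bar K^\alpha\bar\varphi_{\alpha\nu})-\tfrac\lambda4\,\bar\chi_{\mu\nu}(-1)\chi^{\nu\alpha}(1)\bar\chi_{\alpha\beta}(-2)\chi^{\beta\mu}(2).
$$

**iii) Higher vertices.** A vertex with $N$ fields and $N$ conjugate fields, with any index contractions, becomes

$$
\prod_{j=1}^N\bar\chi(-2j/N)\,\chi(2j/N).
$$

The offsets $2j/N$ are positive and distinct modulo 2, so the matter fields stay apart at every order. Invariance and the local limit follow as in Section 2. The case $N=3$ is the sextic interaction in $2+1$ dimensions.

**iv) Higgs models.** For $U(1)$, formulas (14) and (17) give $\hat A=A$ and $\hat\Lambda=\Lambda$. The interacting part of (21) is then the ordinary Higgs action evaluated on

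$$
\hat\varphi=(1+P-P_A)^{-1}(v+h),
$$

where $A$ and the fluctuation $h$ are low. The first correction to $\hat\varphi$ is

$$-e\,\frac{a\cdot A(k)}{a\cdot k}\,h(p)\qquad\text{for}\quad |p\cdot a|<1<|(p+k)\cdot a| ,$$

and zero otherwise. Because $Pv=v$, the lift is the same whether it is performed before or after the shift by $v$. The cubic vertices of the broken phase need no separate treatment. For $SU(2)\times U(1)$, the same formulas (14), (18) and (21) give an invariant split electroweak action, including the Yukawa terms.

## 6 Concluding Remarks

The gauge parameter is not needed in a split $\lambda\varphi^4$ action, at second order or at any other. Infinite line integrals are needed for the transformations (2), because the splitting makes the charge depend on momentum. With the sharp weight they disappear, for all compact groups.

The two schemes differ in content. If $a\cdot A=0$, then $U=1$ and all the counterterms in (8) vanish, leaving the naively split Lagrangian. This identifies the role of the new interaction terms of [7]: they extend that Lagrangian away from the axial gauge. By Result 1, any functional of the dressed fields is invariant, so invariance under (2) alone does not even forbid a term $B_\mu B^\mu$. In Section 4, on the other hand, a parameter that is constant along $a$ has $\hat\Lambda=\Lambda$ and acts on the low modes as an ordinary gauge transformation.

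All our results concern the classical regularized action and its symmetry. We have not shown that loop integrals are finite, and a cutoff along a single direction should not be expected to achieve this [6]. The invariance of the functional measure, including anomalies, also remains to be studied.

## References

[1] P. A. M. Dirac, Proc. Cambridge Phil. Soc. 30 (1934) 150.

[2] P. Osland and T. T. Wu, Z. Phys. C 55 (1992) 569, and subsequent papers of that series.

[3] R. Gastmans, C. Newton and T. T. Wu, Phys. Lett. B 341 (1994) 84.

[4] R. Gastmans, C. Newton and T. T. Wu, Phys. Rev. D 54 (1996) 5302.

[5] R. Gastmans and T. T. Wu, Phys. Rev. D 57 (1998) 1203.

[6] D. Olivié, *Point Splitting and U(1) Gauge Invariance*, hep-th/9912178.

[7] W. A. Moura-Melo and J. A. Helayël-Neto, *Generalized Gauge Transformations and Regularized $\lambda\varphi^4$-type Abelian Vertices*, hep-th/0112201.

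[8] P. A. M. Dirac, Can. J. Phys. 33 (1955) 650; S. Mandelstam, Ann. Phys. 19 (1962) 1.

[9] G. Barnich and M. Henneaux, Phys. Lett. B 311 (1993) 123, hep-th/9304057.

[10] S. Weinberg, Phys. Rev. 135 (1964) B1049; S. Coleman and J. Mandula, Phys. Rev. 159 (1967) 1251.

[11] A. Andrianov and L. Bonora, Nucl. Phys. B 233 (1984) 232.

[12] D. Evens, J. W. Moffat, G. Kleppe and R. P. Woodard, Phys. Rev. D 43 (1991) 499; G. Kleppe and R. P. Woodard, *Nonlocal Yang-Mills*, hep-th/9203016.
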